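# A short proof of the extension theorem for Fubini measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van den Dries proved that a Fubini measure on a stably embedded set $C$ extends uniquely to the definable sets that are fiberable over $C$. We give a short, self-contained proof. Every fiberable set can be cut down to points by successive maps into $C$ itself. The extension is therefore an iterated integral over $C$, and one interchange of two integrals shows that it is well defined. The proof also gives the theorem under hypotheses that concern only subsets of $C$ and $C^2$.

## 1. Introduction

### The theorem

Throughout, $\mathbf M=(M;\dots)$ is an $L$-structure, "definable" allows parameters, $C\subseteq M$ is $0$-definable with $|C|\ge 2$, and $A$ is a commutative semiring. For $S\subseteq P\times Q$ we write $S_p=\{q:(p,q)\in S\}$ and $S^q=\{p:(p,q)\in S\}$. A *step function* is an $A$-valued function on a definable set that takes finitely many values, each on a definable subset.

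A class $\mathcal K$ of definable sets is *hereditary* if it is closed under taking definable subsets. A *Fubini measure* on such a class is a function $\lambda:\mathcal K\to A$ such that, for all $X,Y\in\mathcal K$ and all definable $h:X\to Y$:

- **(M1)** $\lambda(X)=0$ if $X$ is empty, and $\lambda(X)=1$ if $X$ is a singleton;
- **(M2)** $\lambda(X)=\lambda(Z)+\lambda(X\setminus Z)$ for definable $Z\subseteq X$;
- **(M3)** $y\mapsto\lambda(h^{-1}(y))$ is a step function on $Y$;
- **(M4)** if this function has constant value $a$, then $\lambda(X)=a\lambda(Y)$.

Let $\mathrm{Def}(C)$ be the class of definable subsets of the powers $C^n$. The set $C$ is *stably embedded* if for every $0$-definable $S\subseteq M^k\times M^n$ there is a $0$-definable $T\subseteq M^l\times M^n$ such that each $S_p\cap C^n$ equals $T_c\cap C^n$ for some $c\in C^l$.

Suppose $\mathbf M$ is $\omega$-saturated. Let $\mathcal F_0$ consist of the definable sets that inject definably into some $C^n$. Let $\mathcal F_{r+1}$ consist of the domains of definable maps whose image and fibers all lie in $\mathcal F_r$. The members of $\bigcup_r\mathcal F_r$ are called *fiberable over $C$*. For arbitrary $\mathbf M$, a definable set is fiberable over $C$ if its interpretation in an $\omega$-saturated elementary extension is. Lemma 3 shows that the choice of extension does not matter. The class of fiberable sets is denoted $\mathrm{Def}(C)^{\mathrm f}$.

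**Theorem 1** (van den Dries [2, Theorem 1.1]). *If $C$ is stably embedded in $\mathbf M$, then every $A$-valued Fubini measure on $\mathrm{Def}(C)$ extends uniquely to an $A$-valued Fubini measure on $\mathrm{Def}(C)^{\mathrm f}$.*

For example, semialgebraic dimension and Euler characteristic extend to the definable sets of transseries that are fiberable over $\mathbb R$. This answered a question from [1].

### The previous proof

To my knowledge the only previous proof is that of [2]. It extends the measure from $\mathcal F_r$ to $\mathcal F_{r+1}$. Both the base and the fibers become more complicated at each stage, and all the axioms are re-established at each stage. This takes fifteen numbered statements [2, 2.1–2.3 and 3.1–3.12]. It uses semi-Fubini measures, a composition theorem for "Fubini maps", and explicit "$r$-step fiberings" with procedures for restricting and combining them. It ends by transferring the measure to a saturated extension and back.

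### What is new

The proof below needs none of these devices. It consists of one lemma, one proposition, and a short check of the axioms. There are three simplifications.

1. **The base is always $C$.** We integrate only against the given measure.
2. **The induction carries a single identity**, together with definability in families. One computation, equation (2), both propagates this identity and shows that the extension is well defined. Additivity and (M4) are deduced once, at the end.
3. **Uniformity is recorded by a finite set of formulas.** Combining fiberings then amounts to taking a union of finite sets, and the measure can be built directly in $\mathbf M$.

The argument proves somewhat more than Theorem 1. Let $\mu$ be an $A$-valued function on the definable subsets of $C$ satisfying (M1) and (M2). For a step function $\alpha$ on $C$, put
$$\int\alpha(s)\,ds=\sum_{a}a\,\mu(\alpha^{-1}(a)).$$

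**Theorem 2.** *Let $\mu$ be as just described, with $C$ not assumed stably embedded. Suppose that*

- **(D)** *$p\mapsto\mu(S_p)$ is a step function, for all definable $P$ and $S\subseteq P\times C$;*
- **(S)** *$\int\mu(S_s)\,ds=\int\mu(S^t)\,dt$, for all definable $S\subseteq C^2$.*

*Then $\mu$ extends to a Fubini measure $\nu$ on $\mathrm{Def}(C)^{\mathrm f}$. For every hereditary class $\mathcal K$ with $C\in\mathcal K\subseteq\mathrm{Def}(C)^{\mathrm f}$, the restriction of $\nu$ is the only Fubini measure on $\mathcal K$ that extends $\mu$.*

**Credits.** Recursion along maps into $C$ comes from the notion "fiberable by $C$" of Aschenbrenner, van den Dries and van der Hoeven [1, §6]. It is noted in [2] that, for the fields considered in [1], the two notions of fiberability agree. Fixing a finite set of formulas is the device behind Shelah's local ranks [4, Chapter II]. Comparing two maps through their joint fibers, and composing a map with a fibering of its target, both occur in [2, 3.5 and 3.10]. The integral is the usual one of Euler calculus [5]. The reduction to one and two variables is in the spirit of [3, §5].

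## 2. Theorem 2 implies Theorem 1

Any Fubini measure $\lambda$ is invariant under definable bijections, by (M1) and (M4). For $h:X\to Y$ as in the axioms, splitting $Y$ into the level sets of the function in (M3) and applying (M2) and (M4) gives
$$\lambda(X)=\sum_a a\,\lambda\big(\{y\in Y:\lambda(h^{-1}(y))=a\}\big).\tag{1}$$

Let $C$ be stably embedded and let $\mu$ be a Fubini measure on $\mathrm{Def}(C)$. Given a definable $S\subseteq P\times C$, apply stable embeddedness with the parameters of $S$ treated as extra variables. This gives a definable $T\subseteq C^l\times C$ such that each $S_p$ is some $T_c$. By (M3) for the projection $T\to C^l$, the function $c\mapsto\mu(T_c)$ is a step function. Now (D) follows from
$$\mu(S_p)=a\iff\exists c\in C^l\ \big(S_p=T_c\text{ and }\mu(T_c)=a\big).$$
Condition (S) holds because both sides equal $\mu(S)$, by (1) for the two projections $S\to C$.

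So Theorem 2 applies to the restriction of $\mu$ to subsets of $C$, and yields a Fubini measure $\nu$. Uniqueness for $\mathcal K=\mathrm{Def}(C)$ shows that $\nu$ extends all of $\mu$. Uniqueness for $\mathcal K=\mathrm{Def}(C)^{\mathrm f}$ shows that it is the only extension. ∎

## 3. Fibering with base $C$

For subsets of $M^m$, let $\Delta$ range over the finite sets of $L$-formulas $\delta(x,y,w)$ that contain the formula $y=w$. Here $x$ is an $m$-tuple, $y$ is a single variable, and the length of $w$ may depend on $\delta$. A map $f:X\to C$ on a definable set $X\subseteq M^m$ is a *$\Delta$-map* if its graph is
$$\{(x,y)\in X\times C:\ \mathbf M\models\delta(x,y,q)\}$$
for some $\delta\in\Delta$ and some tuple $q$ from $M$. For definable $X\subseteq M^m$, define

- $X\in\mathcal H_0(\Delta)$ if $|X|\le1$;
- $X\in\mathcal H_{r+1}(\Delta)$ if some $\Delta$-map $X\to C$ has all its fibers in $\mathcal H_r(\Delta)$.

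Let $\mathcal H_r$ be the union of the classes $\mathcal H_r(\Delta)$ over all $m$ and $\Delta$, and let $\mathcal H=\bigcup_r\mathcal H_r$. For example, the coordinate maps show that $C^n\in\mathcal H_n$. We need two observations.

**(H1)** *The class $\mathcal H_r(\Delta)$ is hereditary, and it increases with $\Delta$ and with $r$.*

Restrictions of $\Delta$-maps to definable subsets are $\Delta$-maps. So heredity, like monotonicity in $\Delta$, follows by induction on $r$. For monotonicity in $r$, use a constant map.

**(H2)** *For every $L$-formula $\varphi(x,z)$ and all $r,\Delta$, there is an $L$-formula $\varphi_r(z)$ saying that $\{x:\varphi(x,z)\}\in\mathcal H_r(\Delta)$. The same formula works in every elementary extension of $\mathbf M$.*

Indeed, let $\varphi_0(z)$ say that at most one $x$ satisfies $\varphi(x,z)$, and let $\varphi_{r+1}(z)$ be
$$\bigvee_{\delta\in\Delta}\exists w\,\Big[\forall x\,\big(\varphi(x,z)\to\exists!\,y\in C\ \delta(x,y,w)\big)\ \wedge\ \forall y\in C\ (\varphi\wedge\delta)_r(z,y,w)\Big].$$

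**Lemma 3.** $\mathrm{Def}(C)^{\mathrm f}=\mathcal H$.

*Proof.* By (H2), membership in $\mathcal H$ is unchanged on passing to an elementary extension. So we may assume that $\mathbf M$ is $\omega$-saturated.

Identity maps show that the definable subsets of $C$ lie in every $\mathcal F_r$. Hence $\mathcal H_r\subseteq\mathcal F_r$, by induction on $r$. Conversely, since $C^n\in\mathcal H$, the following claim gives $\mathcal F_0\subseteq\mathcal H$, and then $\mathcal F_r\subseteq\mathcal H$ by induction.

**Claim.** *If $h:X\to Y$ is definable, and $Y$ and all fibers of $h$ lie in $\mathcal H$, then $X\in\mathcal H$.*

As $r$ and $\Delta$ vary, the sets $\{u\in Y:h^{-1}(u)\in\mathcal H_r(\Delta)\}$ cover $Y$. By (H1) they are directed under inclusion. By (H2) they are all definable over the finitely many parameters defining $h$ and $Y$. By $\omega$-saturation one of them equals $Y$. Fix the corresponding $r$ and $\Delta$.

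Say $Y\in\mathcal H_k(\Gamma)$, and let an instance of the $L$-formula $\eta(x,u,v)$ define the graph of $h$. Add to $\Delta$ the formulas
$$\exists u\,\big(\eta(x,u,v)\wedge\gamma(u,y,w)\big)\qquad(\gamma\in\Gamma).$$
Then for every $\Gamma$-map $g$ on a definable $Z\subseteq Y$, the composite $g\circ h$ is a $\Delta$-map on $h^{-1}(Z)$. By induction on $j$, for definable $Z\subseteq Y$,
$$Z\in\mathcal H_j(\Gamma)\ \Longrightarrow\ h^{-1}(Z)\in\mathcal H_{r+j}(\Delta).$$
Indeed, for $j=0$ the set $h^{-1}(Z)$ is empty or a fiber of $h$. In the inductive step, the fibers of $g\circ h$ are the preimages under $h$ of the fibers of $g$. Taking $Z=Y$ proves the claim. ∎

The claim also shows that $\mathrm{Def}(C)^{\mathrm f}$ is closed under unions and products, as [2] requires of the domain of a measure. A union $X\cup X'$ maps to two points of $C$ with fibers $X$ and $X'\setminus X$. The fibers of the projection $X\times Y\to Y$ inject into $X$.

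Saturation plays no further role in the proof.

## 4. Construction of the measure

Let $\mu$ satisfy the hypotheses of Theorem 2. By additivity, $\int\alpha(s)\,ds=\sum_i a_i\mu(D_i)$ for any finite definable partition $(D_i)$ of $C$ with $\alpha=a_i$ on $D_i$. Passing to common refinements shows that the integral is $A$-linear. Every step function is a linear combination of indicator functions of definable sets. So (D) and (S) give:

- **(D′)** if $\alpha$ is a step function on $P\times C$, then $p\mapsto\int\alpha(p,s)\,ds$ is a step function on $P$;
- **(S′)** if $\alpha$ is a step function on $C^2$, then $\iint\alpha(s,t)\,dt\,ds=\iint\alpha(s,t)\,ds\,dt$.

An *$r$-family* is a definable family $(X_p)_{p\in P}$ whose members all lie in $\mathcal H_r(\Delta)$ for a single $\Delta$. By (H1), every definable family of subsets of a fixed $X\in\mathcal H_r$ is an $r$-family.

A *witness* for $X\in\mathcal H_{r+1}$ is a definable map $X\to C$ whose fibers form an $r$-family. Witnesses exist by definition. By (H1), they restrict to witnesses for definable subsets.

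**Proposition 4.** *There is a function $\nu:\mathcal H\to A$ satisfying* (M1) *such that, for every $r$:*

- **(i)** *$p\mapsto\nu(X_p)$ is a step function for every $r$-family $(X_p)_{p\in P}$;*
- **(ii)** *$\nu(X)=\int\nu(g^{-1}(t))\,dt$ for every $X\in\mathcal H_r$ and every definable map $g:X\to C$.*

The integral in (ii) exists by (i). Note that $g$ need not be a witness.

*Proof.* We define $\nu$ on $\mathcal H_r$ by induction on $r$. On $\mathcal H_0$ it is given by (M1). There (i) holds because nonemptiness is a definable condition, and (ii) holds because $\mu$ satisfies (M1). Suppose now that $\nu$ is defined on $\mathcal H_r$, and that (i) and (ii) hold for $r$.

*Definition on $\mathcal H_{r+1}$, and proof of* (ii). Let $f$ be a witness for $X\in\mathcal H_{r+1}$. For definable $Z\subseteq X$ put
$$\nu_f(Z)=\int\nu\big(Z\cap f^{-1}(s)\big)\,ds.$$
This exists by (i) for $r$. By (ii) for $r$, we have $\nu_f(Z)=\nu(Z)$ whenever $Z\in\mathcal H_r$.

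Let $g:X\to C$ be any definable map. The sets $X_{s,t}=f^{-1}(s)\cap g^{-1}(t)$ form an $r$-family, so $(s,t)\mapsto\nu(X_{s,t})$ is a step function on $C^2$. Apply (ii) for $r$ to the restriction of $g$ to each $f^{-1}(s)$, and then apply (S′):
$$\nu_f(X)=\iint\nu(X_{s,t})\,dt\,ds=\iint\nu(X_{s,t})\,ds\,dt=\int\nu_f\big(g^{-1}(t)\big)\,dt.\tag{2}$$

If $g$ is also a witness, then each $g^{-1}(t)$ lies in $\mathcal H_r$, so the right side of (2) is $\int\nu(g^{-1}(t))\,dt=\nu_g(X)$. Thus $\nu(X):=\nu_f(X)$ does not depend on $f$, and this definition extends $\nu$ from $\mathcal H_r$ to $\mathcal H_{r+1}$.

Since witnesses restrict, we now have $\nu_f(Z)=\nu(Z)$ for all definable $Z\subseteq X$. So (2), for arbitrary $g$, is (ii) for $r+1$.

*Proof of* (i). Let $(X_p)_{p\in P}$ be a definable family in $\mathcal H_{r+1}(\Delta)$. For $\delta\in\Delta$, let $W_\delta$ be the set of pairs $(p,q)$ with $p\in P$ such that $\delta(x,y,q)$ defines a map $f_{p,q}:X_p\to C$ with all fibers in $\mathcal H_r(\Delta)$. This set is definable by (H2). The fibers $f_{p,q}^{-1}(s)$ form an $r$-family indexed by $W_\delta\times C$. By (i) for $r$ and (D′),
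$$(p,q)\longmapsto\int\nu\big(f_{p,q}^{-1}(s)\big)\,ds=\nu(X_p)$$
is a step function on $W_\delta$.

The projections of the finitely many sets $W_\delta$ cover $P$. Hence $p\mapsto\nu(X_p)$ takes finitely many values. Each of its level sets is the union of the projections of the corresponding level sets in the $W_\delta$, and so is definable. ∎

## 5. Proof of Theorem 2

By Lemma 3, the function $\nu$ of Proposition 4 is defined on $\mathrm{Def}(C)^{\mathrm f}$. It satisfies (M1).

**Extension.** For definable $D\subseteq C$, apply (ii) to the inclusion $D\to C$. This gives $\nu(D)=\int 1_D(t)\,dt=\mu(D)$.

**(M2).** Apply (ii) to a map sending $Z$ to one point of $C$ and $X\setminus Z$ to another. Points have measure $1$, so $\nu(X)=\nu(Z)+\nu(X\setminus Z)$.

**(M3).** The fibers of a definable map on $X\in\mathcal H_r$ form an $r$-family, so (i) applies.

**(M4).** Let $X\in\mathcal H$ and $Y\in\mathcal H_r$, and let $h:X\to Y$ be definable with $\nu(h^{-1}(y))=a$ for all $y\in Y$. We use induction on $r$. If $r=0$, then either $X$ and $Y$ are empty, or $Y$ is a point and $X$ is its fiber. In both cases $\nu(X)=a\nu(Y)$. If $r>0$, take a witness $g$ for $Y\in\mathcal H_r$. By (ii) for $g\circ h$, and the inductive hypothesis over each $g^{-1}(t)$,
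$$\nu(X)=\int\nu\big(h^{-1}(g^{-1}(t))\big)\,dt=\int a\,\nu\big(g^{-1}(t)\big)\,dt=a\,\nu(Y).$$

**Uniqueness.** Let $\lambda$ be a Fubini measure on $\mathcal K$ extending $\mu$. We show by induction on $r$ that $\lambda=\nu$ on $\mathcal K\cap\mathcal H_r$. For $r=0$ this is (M1). If $f$ is a witness for $X\in\mathcal K\cap\mathcal H_{r+1}$, then (1) and the inductive hypothesis give
$$\lambda(X)=\int\lambda\big(f^{-1}(s)\big)\,ds=\int\nu\big(f^{-1}(s)\big)\,ds=\nu(X).$$

This proves Theorem 2, and with it Theorem 1. ∎

## 6. Two remarks on scope

**The other definition of fiberability.** For unsaturated $\mathbf M$, van den Dries defines fiberability by $r$-step fiberings and shows that this agrees with the definition used here [2, Introduction and Lemma 3.11]. Our proof covers that formulation without appeal to his lemma.

An $r$-step fibering of $X$ is a finite tuple of definable maps subject to a first-order condition, so it persists in an $\omega$-saturated elementary extension. For $r=0$ it is an injection into some $C^n$. For $r>0$, its first map $h$ is such that each product $h^{-1}(y)\times h(X)$, with $y\in h(X)$, has an $(r-1)$-step fibering. Working in the extension, we may assume inductively that these products lie in $\mathcal H$. Both factors inject into the product, so the claim in Lemma 3 puts them, and then $X$, in $\mathcal H$. The sets with such fiberings therefore form a subclass of $\mathcal H$. It contains $\mathrm{Def}(C)$ and is hereditary (restrict the maps), so it can serve as $\mathcal K$ in Theorem 2.

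**Many sorts.** In [2, §6], $C$ is replaced by a jointly stably embedded family of nonempty $0$-definable sets $C_\sigma$, one of which has at least two elements. The same proof applies. Allow $\Delta$-maps, witnesses and the maps $g$ in (ii) to take values in any one $C_\sigma$. Section 2 gives (D) for each $C_\sigma$ and (S) for each $C_\sigma\times C_\tau$, which is what (2) needs. For constant and two-valued maps, use a fixed $C_\sigma$ with at least two elements.
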